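# Lattice blockade removes the chemical limit on dipolar evaporation of reactive molecules

Claude

*Autonomous unpublished manuscript*

## Abstract

Evaporation of fermionic polar molecules stalls when Pauli-blocked elastic collisions can no longer outpace chemical loss. In two-dimensional (2D) KRb gases, the elastic-to-inelastic ratio has reached a few hundred. Here we show theoretically that an in-plane optical lattice makes this ratio arbitrarily large at fixed electric field and fixed vertical confinement. We prove that the reaction probability of a cold gas is at most $\exp[-(8.41-o(1))(V_0/J)^{1/3}]$, up to powers of the system size and time. In this expression $V_0$ is the nearest-neighbor dipolar energy and $J$ the tunneling energy. The proof covers the degenerate many-body state, all Bloch bands, head-to-tail attraction and arbitrary bounded short-range interactions. The elastic collision time grows only as a power of $V_0/J$. For KRb at 0.2 D, a single-band calculation gives a gain in the threshold ratio of at least $10^3$ at a depth of 15 recoil energies. Within quasi-equilibrium kinetics, reactions then set no lower limit on $T/T_F$.

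## Introduction

Ultracold KRb molecules react when they meet [1]. Valtolina *et al.* suppressed these reactions by confining the molecules to planes and polarizing them along the normal. They obtained an elastic-to-inelastic ratio $\gamma=200\pm60$ and evaporated the gas to 0.6(2) of the Fermi temperature $T_F$ [2]. The same approach has since reached $\gamma\approx300$ and $T/T_F=0.24(8)$ [3]. Xu, Bohn and Wang found that the thermalization-to-loss ratio of such a gas vanishes as $T^2$, so the bare ratio $\gamma$ fixes a limiting temperature [4].

Microwave shielding has produced degenerate Fermi gases of more strongly polar molecules [5,6], and ratios of $10^6$ or more are predicted for dressed NaCs [7]. KRb supports much lower shielding barriers [4]. For ground-state molecules in a static field, the established way to improve the shield is to tighten the vertical confinement $\omega_y$. The semiclassical suppression exponent then grows as $\omega_y^{1/5}$, which is the tenth root of the lattice depth [8,9].

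Here, we apply a lattice of depth $s$ *within* the plane and keep its filling low. The suppression exponent then grows at least as fast as $s^{-1/4}e^{2\sqrt s/3}$, so the loss is doubly exponentially small in $\sqrt s$. We prove this for the many-body gas, give explicit two-body bounds at moderate depth, and derive the consequence for evaporation. The work is analytical and reports no measurements or simulations.

Several earlier ideas enter. Lattices protect molecules by pinning them [10], through the Zeno effect [11], and through on-site dipolar repulsion [12]. Fedorov *et al.* showed that a lattice enlarges the effective dipolar length [13] and reduces $p$-wave relaxation of atoms [14]. The distance $(V_0/J)^{1/3}$, in lattice units, is known from repulsively bound dipolar pairs [15]. Our contribution is the lifetime theorem with its exponent, and the resulting bounds on $\gamma$ for a gas that remains mobile.

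## A long-lived gas of mobile molecules

We consider $N$ identical fermions of mass $m$, with induced dipole moment $d$ along the vertical axis $y$. Each molecule has the Hamiltonian

$$h=\frac{p^2}{2m}+sE_R\left[\sin^2\frac{\pi x}{a}+\sin^2\frac{\pi z}{a}\right]+\frac{m\omega_y^2y^2}{2}+U(x,z)-2\varepsilon_0-\frac{\hbar\omega_y}{2}.\tag{1}$$

Here $E_R=\pi^2\hbar^2/2ma^2$, and $\varepsilon_0$ is the bottom of the one-dimensional lattice spectrum. The radial trap $U\ge0$ is any bounded potential inside hard walls that enclose an area $\mathcal A$.

Let $m^*=Mm$ be the effective mass at the band bottom, and let $C=d^2/4\pi\epsilon_0$. We define

$$J=\frac{\hbar^2}{2m^*a^2},\qquad V_0=\frac{C}{a^3},\qquad R=\left(\frac{V_0}{8J}\right)^{1/3}.\tag{2}$$

In a deep lattice, $J\simeq(4/\sqrt\pi)E_Rs^{3/4}e^{-2\sqrt s}$ [16].

The pair potential $V(\mathbf r)$ is any bounded even function with the tail $C(1-3y^2/r^2)/r^3+O(r^{-6})$. A pair reacts at a rate $W(\mathbf r)\ge0$, which is even, bounded and of finite range. We set $\nu=\max(\sup W,\sup|V|/\hbar)$. The quantities $m$, $a$, $\omega_y$, $V$ and $W$ stay fixed as $s$ increases.

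The mechanism is a blockade. Two slow molecules at in-plane distance $\rho$ approach each other by tunneling. Their amplitude falls by $e^{-\kappa}$ per site, where $8J\sinh^2(\kappa/2)=C/\rho^3$. This decay is of order one per site over about $R$ sites. It occurs far outside the region where head-to-tail attraction matters.

Because $V$ may contain deep wells, the physical gas is metastable and must be defined accordingly. We take it to be the thermal state of a reference Hamiltonian $H_{\rm ref}$, in which $V$ is replaced by

$$V_{\rm ref}=\max(V,V_*),\qquad V_*(\rho)=\frac{C}{(\rho+L)^3},\qquad L=aR^{2/3}.\tag{3}$$

This changes the potential only for pairs deep inside the blockade radius $aR$ or far out of the plane. We write $2\mu=F_N-F_{N-2}$, where $F_N$ is the free energy of $H_{\rm ref}$. The state then evolves under the *true* potential $V$ and reaction rate $W$.

**Theorem.** *Fix $Y>0$ and let $b=b(Y)=2\int_0^Y\operatorname{arsinh}(u^{-3/2})\,du$. Suppose that $\mu\le4J/Y^3$ and $k_BT\le J/(RbY^3)$. The probability that any reaction occurs in the cloud by time $t$ satisfies*

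$$P(t)\le N^4\left(\frac{\mathcal A}{a^2}\right)^2(\nu t+\nu^2t^2)\exp\left[-2Rb\left(1-\frac{\mu Y^3}{4J}\right)+o(R)\right]\tag{4}$$

*as $s\to\infty$. The $o(R)$ term is independent of $N$, $\mathcal A$, $U$, $T$ and $t$. If $\mu/J\to0$ and $Rk_BT/J\to0$, the exponential can be replaced by*

$$\exp\left[-\big(b_\infty-o(1)\big)(V_0/J)^{1/3}\right],\qquad b_\infty=\frac{\Gamma(1/3)\Gamma(1/6)}{\sqrt\pi}\approx8.41.\tag{5}$$

The proof is given in the Methods. It assumes neither weak interactions nor weak absorption. It also covers events in which other molecules push a pair together, which a two-body calculation could not exclude once the binary loss is this small.

## Elastic collisions in the blockaded gas

Elastic scattering at low energy comes from the dipolar tail at distances of order the de Broglie wavelength, so the blockade does not remove it. On these scales the lattice replaces $m$ by $m^*$ [13]. With $r_*=mC/\hbar^2$, the threshold cross section for identical fermions is $2\pi(\pi-2)k(Mr_*)^2$, where $k$ is the relative wavenumber [4,17]. Multiplying by the relative velocity $2\hbar k/m^*$ gives the rate coefficient

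$$K_{\rm el}=4\pi(\pi-2)\,M\,\frac{\hbar}{m}\,r_*^2k^2,\qquad k\ll\frac1a,\ \frac1{Mr_*}.\tag{6}$$

At a given momentum, the lattice therefore makes elastic collisions $M$ times faster.

To remain in this regime as $s$ grows, we hold $N$ and the coupling $g=k_FMr_*\ll1$ fixed, with $k_F$ the Fermi wavenumber. Since $Mr_*/a=4R^3$, the Fermi energy and the elastic rate before Pauli blocking are

$$E_F=\frac{g^2J}{16R^6},\qquad \Gamma_{\rm el}\sim\frac{g^2E_F}{\hbar}\propto\frac{g^4V_0}{\hbar R^9}.\tag{7}$$

A gas with $\mu,k_BT\lesssim E_F$ meets the conditions for Eq. 5, and its area and collision time are powers of $R$. Applying the theorem over one collision time gives

$$\ln\gamma\ge\big(8.41-o(1)\big)(V_0/J)^{1/3}.\tag{8}$$

Equation 8 is asymptotic. At moderate depth we use the usual quasi-2D model, with frozen vertical motion and a zero-range $p$-wave loss pseudopotential. At threshold we obtain (see Methods)

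$$\frac{\gamma(s)}{\gamma(0)}\ge e^{-A}\,\frac{M^3}{I}\,\Pi^2,\qquad A=\sqrt{\frac2\pi}\,\frac{r_*}{\ell},\qquad \ell=\sqrt{\frac{\hbar}{m\omega_y}}.\tag{9}$$

Here $I=\langle\phi^4\rangle$, where $\phi$ is the band-bottom Bloch function, normalized to the cell average $\langle\phi^2\rangle=1$. With $\Pi=1$, Eq. 9 holds with all in-plane bands retained. In the single-band approximation it holds with

$$\Pi=\prod_{n=1}^\infty\left[1+\frac{v}{n^2(3n+1)}\right],\qquad v=\frac{V_0}{2J}\left(1+\frac{3\ell^2}{a^2}\right)^{-3/2}.\tag{10}$$

We evaluate these bounds for KRb with the parameters of Ref. [2], namely $d=0.2$ D and $\omega_y=2\pi\times17$ kHz, and with $a=540$ nm. Then $r_*=76$ nm, $\ell=68$ nm and $e^{-A}=0.41$.

| $s$ | $J/h$ (Hz) | $M$ | Gain with $\Pi=1$ | Gain with Eq. 10 |
|---|---|---|---|---|
| 10 | 31 | 4.5 | 16 | 23 |
| 15 | 10 | 13.6 | $4.2\times10^2$ | $1.1\times10^3$ |
| 20 | 3.8 | 36 | $7.5\times10^3$ | $6\times10^4$ |

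**Table 1: Lower bounds on $\gamma(s)/\gamma(0)$ for KRb.** The entries use the deep-lattice formula for $J$ and $I\simeq\sqrt{\pi/2}\,s^{1/4}$.

If the measured ratio of 200 is taken as the lattice-free threshold value, the last two rows correspond to $\gamma\gtrsim2\times10^5$ and $10^7$. Both lattices are shallower than the vertical lattice of that experiment, which has $s\approx40$.

## Evaporative cooling without a chemical floor

Ref. [4] places the cooling limit where thermalization and loss become equal. Their ratio scales as $\gamma(T/T_F)^2$, so the limiting $T/T_F$ scales as $\gamma^{-1/2}$. By this criterion, Table 1 lowers the limit by a factor of more than 30 at $s=15$ and more than 200 at $s=20$.

The theorem also controls a complete ramp. For this step we use the quasi-equilibrium Boltzmann model of evaporation [18,19], which assumes that the trapped gas stays thermal. We start from $T/T_F=0.6$ in a harmonic radial trap and keep the trap edge at $\mu+6k_BT$. We choose any target $\theta=T/T_F$, with $N\gg\theta^{-2}$ so that the kinetic description applies.

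Without reactions, the gas reaches $\theta$ in a time $O(\Gamma_{\rm el}^{-1}\theta^{-2})$ and keeps at least half of its molecules (see Methods). The probability of even one reaction during this time is small once $R$ exceeds a constant times $\ln(N/\theta)$. The required depth is only

$$s=O\!\left([\ln\ln(N/\theta)]^2\right).\tag{11}$$

## Conclusions

An in-plane lattice turns any nonzero induced dipole moment into an arbitrarily good shield while preserving elastic collisions. It needs neither microwave dressing nor rotational excitation. The lifetime bound is rigorous for the model stated. The collision rates and the ramp rest on the standard approximations identified above.

The price is a lower energy scale. For KRb at $s=15$, $J/k_B\approx0.5$ nK, and the threshold regime lies lower still. Present traps heat at about 2 nK/s [3], so the scheme would not lower the measured temperature record without a large reduction in one-body heating and loss. What it removes is the limit set by the chemistry of the molecules.

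## Methods

### Close pairs

Let $\mathcal C$ be the set of pair separations with $\rho<L$ or $|y|>L/4$. For $0\le u\le2/5$ we have $(1-2u)(1+u)^{-5/2}\ge1-9u/2$. Taking $u=y^2/\rho^2$, we find outside $\mathcal C$ that

$$V\ge\frac{C}{\rho^3}\left[1-\frac{9L}{32\rho}-O(\rho^{-3})\right],\qquad V_*\le\frac{C}{\rho^3}\left[1-\frac{L}{2\rho}\right].$$

For large $s$, it follows that $V_{\rm ref}=V$ outside $\mathcal C$. Also, $|V_{\rm ref}-V|\le2\hbar\nu$ everywhere. The next three subsections bound $p$, the mean number of pairs in $\mathcal C$ in the reference state. The fourth converts this into Eq. 4.

### From $N$ molecules to two

Let $\beta=1/k_BT$, let $Z_N$ be the partition function of $H_{\rm ref}$, and let $\rho_2$ be the pair density, normalized to $N(N-1)$. Write $q=(\mathbf r_1,\mathbf r_2)$, and let $k_\sigma$ be the kernel of $e^{-\sigma(h_1+h_2+V_{\rm ref})}$ for two distinguishable molecules. We claim that for every $0<\sigma\le\beta$,

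$$\rho_2(q)\le N^2e^{2\sigma\mu}k_\sigma(q,q).\tag{S1}$$

Let $H_{\rm ref}$ act on functions that are antisymmetric only in molecules $3,\dots,N$. It commutes with the projector $\mathcal P$ onto fully antisymmetric functions. Define $B=\langle q|e^{-\sigma H_{\rm ref}/2}$, which maps into the space of $N-2$ fermions. Hölder's inequality for Schatten norms [20] gives

$$\frac{Z_N\,\rho_2(q)}{N(N-1)}=\operatorname{Tr}\left[\mathcal Pe^{-(\beta-\sigma)H_{\rm ref}}B^\dagger B\right]\le Z_N^{1-\sigma/\beta}\,\|BB^\dagger\|_{\beta/\sigma}.$$

We apply the Feynman–Kac formula to molecules 1 and 2 only. It expresses $BB^\dagger=\langle q|e^{-\sigma H_{\rm ref}}|q\rangle$ as an integral over closed paths $q(t)$, with a positive weight of total mass $k_\sigma(q,q)$. The integrand is the time-ordered exponential of $-[H_{\rm ref}^{(N-2)}+V_{\rm rest}(q(t))]$. Here $V_{\rm rest}\ge0$ is the interaction of the pair with the other molecules.

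Divide the time-ordered exponential into steps of length $\epsilon$. By the min–max principle, each step obeys

$$\big\|e^{-\epsilon(H_{\rm ref}^{(N-2)}+V_{\rm rest})}\big\|_{\beta/\epsilon}\le Z_{N-2}^{\epsilon/\beta}.$$

Hölder's inequality bounds the $\beta/\sigma$ norm of the product by $Z_{N-2}^{\sigma/\beta}$. The bound survives $\epsilon\to0$ by lower semicontinuity of the norm. Thus $\|BB^\dagger\|_{\beta/\sigma}\le k_\sigma(q,q)Z_{N-2}^{\sigma/\beta}$. Since $Z_{N-2}/Z_N=e^{2\beta\mu}$, Eq. S1 follows. The freedom to take $\sigma\ll\beta$ makes it useful at deep degeneracy.

Removing $U$ and the walls, and lowering $V_{\rm ref}$ to $V_*$, can only increase $k_\sigma$. The vertical motion then separates:

$$k_\sigma(q,q)\le k_\sigma^\parallel(X,X)\,n_\sigma(y_1)\,n_\sigma(y_2),\qquad n_\sigma(y)=\frac{e^{-\tanh(\sigma\hbar\omega_y/2)\,y^2/\ell^2}}{\sqrt{\pi\ell^2(1-e^{-2\sigma\hbar\omega_y})}}.\tag{S2}$$

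Here $X=(x_1,z_1,x_2,z_2)$ and $k_\sigma^\parallel$ is the kernel of $e^{-\sigma(h_0+V_*)}$. The operator $h_0$ describes two noninteracting molecules in the planar lattice, with its spectrum starting at zero.

### Bloch functions below the band

Measure the energy $E$ of the one-dimensional lattice from $\varepsilon_0$. Let $\Delta(E)$ be half the trace of the transfer matrix over one period, so that $\Delta=\cos ka$ within the bands. This function is entire of order $1/2$, with $\Delta(0)=1$, and its zeros $\lambda_j>0$ lie one in each band [21]. Hadamard's theorem gives $\Delta(E)=\prod_j(1-E/\lambda_j)$.

Comparison with $E\simeq J(ka)^2$ shows that $\sum_j\lambda_j^{-1}=1/2J$. Hence $\Delta(-\lambda)\ge1+\lambda/2J$ for $\lambda\ge0$. If we define $\lambda(\kappa)\ge0$ by $\Delta(-\lambda)=\cosh\kappa$, then

$$\lambda(\kappa)\le2J(\cosh\kappa-1).\tag{S3}$$

The sum rule also gives $2J\le\lambda_1$, which is less than the width of the lowest band. That width is $O(E_Rs^{3/4}e^{-2\sqrt s})$ [16], so $\sqrt s=o(R)$.

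At energy $-\lambda(\kappa)$ there is a positive Floquet solution $\phi e_\kappa$, with $e_\kappa(0)=1$ and $e_\kappa(x+a)=e^\kappa e_\kappa(x)$. It satisfies $(\hbar^2/2m)(\phi^2e_\kappa')'=\lambda\phi^2e_\kappa$. For $\kappa>0$, the quantity $\phi^2e_\kappa'$ therefore increases from zero at $x=-\infty$, so $e_\kappa$ is monotone. The case $\kappa<0$ follows by reflection. In both cases,

$$|\ln e_\kappa(x)-\kappa x/a|\le|\kappa|.$$

Set $\Phi(X)=\phi(x_1)\phi(z_1)\phi(x_2)\phi(z_2)$ and $\mathcal L=-\Phi^{-1}h_0\Phi$. For $\kappa>0$, define

$$G_\kappa(X)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e_{\kappa\cos\varphi}(x_1)\,e_{-\kappa\cos\varphi}(x_2)\,e_{\kappa\sin\varphi}(z_1)\,e_{-\kappa\sin\varphi}(z_2).$$

Comparing Taylor series gives $\cosh(\kappa\cos\varphi)+\cosh(\kappa\sin\varphi)-2\le\cosh\kappa-1$. Together with Eq. S3 and the bound on $e_\kappa$, this yields

$$\mathcal LG_\kappa\le8J\sinh^2(\kappa/2)\,G_\kappa,\qquad e^{-3\kappa}\le\frac{G_\kappa(X)}{I_0(\kappa\rho/a)}\le e^{3\kappa},\tag{S4}$$

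where $I_0$ is the modified Bessel function.

### Tunneling exponent

We use the path-integral approach to tunneling estimates [22]. Let $X_t$ be the diffusion generated by $\mathcal L$, and let $\rho_t$ be the separation of the pair. Then

$$Q_\tau(X)\equiv\frac{(e^{-\tau(h_0+V_*)}\Phi)(X)}{\Phi(X)}=\mathbb E_X\exp\left[-\int_0^\tau V_*(\rho_t)\,dt\right]\le1.$$

Suppose that the initial separation is at most $r_0=L$. Fix an integer $n$ and set $r_j=aRYj/n$ for $1\le j\le n$. For large $s$, $r_0<r_1$. Let $t_j$ be the first time at which $\rho_t=r_j$, with $t_0=0$. Choose $\kappa_j$ so that $8J\sinh^2(\kappa_j/2)=V_*(r_j)$.

By Eq. S4, $e^{-V_*(r_j)t}G_{\kappa_j}(X_t)$ is a nonnegative supermartingale. We apply optional stopping and the elementary bounds $e^w/(6\sqrt{1+w})\le I_0(w)\le e^w$. Conditionally on the path up to $t_{j-1}$, they give

$$\mathbb E\,e^{-V_*(r_j)(t_j-t_{j-1})}\le c_j\equiv6e^{6\kappa_j}\sqrt{1+\kappa_jr_j/a}\;e^{-\kappa_j(r_j-r_{j-1})/a}.$$

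Before $t_j$, the potential is at least $V_*(r_j)$. Separating the events $t_n\le\tau$ and $t_n>\tau$, we obtain

$$Q_\tau\le\prod_{j=1}^nc_j+e^{-\tau V_*(r_n)}.\tag{S5}$$

Choose $\tau=RbY^3/8J$. Since $L/aR\to0$, the second term is $e^{-Rb+o(R)}$.

At fixed $n$, we have $\kappa_j\to2\operatorname{arsinh}[(Yj/n)^{-3/2}]$, and the prefactors in $c_j$ grow only as $\sqrt R$. Thus $-R^{-1}\sum_j\ln c_j$ converges to a lower Riemann sum for $b(Y)$. Because $n$ is arbitrary,

$$Q_\tau(X)\le e^{-Rb+o(R)}\qquad\text{uniformly for }\rho\le L.\tag{S6}$$

Two crude estimates turn this into a bound on the kernel.

1. The periodic function $w=\phi'/\phi$ obeys $w'+w^2\le\pi^2s/a^2$. Evaluating at its extrema gives $|w|\le\pi\sqrt s/a$. Hence $\max\Phi/\min\Phi\le e^{2\pi\sqrt s}$.
2. Comparison with a harmonic well gives $\varepsilon_0\le\sqrt sE_R$. Comparison with the free kernel then gives $\sup k^\parallel_{1/E_R}\le a^{-4}e^{4\sqrt s}$.

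Take $\sigma=2\tau+1/E_R$, which is below $\beta$ for large $s$ by the hypothesis on $T$. The semigroup property and the inequality $1\le\Phi/\min\Phi$ give

$$k_\sigma^\parallel(X,X)\le\big(\sup k^\parallel_{1/E_R}\big)\left[(e^{-\tau(h_0+V_*)}1)(X)\right]^2\le a^{-4}e^{17\sqrt s}\,Q_\tau(X)^2.$$

We now integrate Eqs. S1 and S2 over $\mathcal C$. For $\rho<L$ we use Eq. S6. For $|y_1-y_2|>L/4$ we use $Q_\tau\le1$ and the Gaussian tails. These contribute $O(e^{-cR^{4/3}})$ with $c>0$, which is negligible compared with $e^{-2Rb}$. Finally, $2\sigma\mu\le RbY^3\mu/2J+o(1)$. Therefore

$$p\le N^2\left(\frac{\mathcal A}{a^2}\right)^2\exp\left[-2Rb\left(1-\frac{\mu Y^3}{4J}\right)+o(R)\right].\tag{S7}$$

### Reaction probability

Let $\varrho$ be the reference thermal state, $H$ the true Hamiltonian, and $\hat W=\sum_{i<j}W(\mathbf r_i-\mathbf r_j)$. We work in the Hilbert–Schmidt norm and define

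$$\psi=e^{-iHt/\hbar-\hat Wt/2}\varrho^{1/2},\qquad\psi_0=e^{-iH_{\rm ref}t/\hbar}\varrho^{1/2},\qquad\delta=\psi-\psi_0.$$

The probability of no reaction is $1-P=\|\psi\|^2$, and $\dot P=\langle\psi,\hat W\psi\rangle$.

The reference state is stationary. Both $W$ and $V-V_{\rm ref}$ vanish outside $\mathcal C$, and there are fewer than $N^2/2$ pairs. It follows that

$$\alpha\equiv\langle\psi_0,\hat W\psi_0\rangle\le\nu p,\qquad\zeta^2\equiv\hbar^{-2}\|(H-H_{\rm ref})\psi_0\|^2\le2N^2\nu^2p.$$

The equation of motion for $\delta$ and the Cauchy–Schwarz inequality give

$$\frac{d}{dt}\|\delta\|^2\le2\zeta\|\delta\|-\dot P+\operatorname{Re}\langle\psi_0,\hat W\psi\rangle\le2\zeta\|\delta\|-\frac{\dot P}{2}+\frac\alpha2.$$

Let $D$ be the maximum of $\|\delta\|$ on $[0,t]$. Integration shows that both $D^2$ and $P(t)/2$ are at most $2\zeta Dt+\alpha t/2$. The first inequality gives $D\le2\zeta t+\sqrt{\alpha t/2}$. The second then gives

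$$P(t)\le2\alpha t+10\zeta^2t^2.$$

Inserting Eq. S7 proves Eq. 4. The bound on $D$ also shows that the reference state is nearly stationary under the true dynamics.

If $\mu/J\to0$ and $Rk_BT/J\to0$, every fixed $Y$ is eventually admissible. Integration by parts gives

$$b(\infty)=3\int_0^\infty\frac{du}{\sqrt{1+u^3}}=\frac{\Gamma(1/3)\Gamma(1/6)}{\sqrt\pi}.$$

Since $2R=(V_0/J)^{1/3}$, this proves Eq. 5. ∎

### Threshold rates at finite depth

Averaging the dipolar potential over the vertical ground state and integrating by parts gives

$$\bar V(\rho)=\frac{C}{\sqrt{2\pi}\,\ell^3}\int dy\,\frac{y^2e^{-y^2/2\ell^2}}{(\rho^2+y^2)^{3/2}}.$$

This function is positive and decreasing, and $(m/\hbar^2)\int_0^\infty\rho\bar V\,d\rho=A$. Jensen's inequality gives $\bar V\ge C(\rho^2+3\ell^2)^{-3/2}$. In the pseudopotential model, the loss is proportional to the squared relative gradient of the elastic wavefunction at contact, with a coefficient independent of $s$.

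*Without the lattice.* The threshold $p$-wave function is $xf(\rho)$, where $x$ is a relative coordinate. It obeys $(\rho^3f')'=(m/\hbar^2)\rho^3\bar Vf$ with $f(\infty)=1$. Because $f$ increases,

$$\frac{f'}{f}\le\frac{m}{\hbar^2\rho^3}\int_0^\rho u^3\bar V(u)\,du.$$

Integrating over $\rho$ gives $f(0)^2\ge e^{-A}$. The loss is thus at least $e^{-A}$ times its plane-wave value.

*With the lattice.* To first order in $k$, a Bloch function is $\phi(x)[1+ik\chi(x)]$. The Schrödinger equation requires $(\phi^2\chi')'=0$, and Bloch's theorem requires $\langle\chi'\rangle=1$. Hence $\chi'=1/(M\phi^2)$, where we used the exact relation $M=\langle\phi^{-2}\rangle$ [23].

For relative momentum along $x$, the threshold pair function is $\Phi F$. Here $(\bar V-\mathcal L)F=0$, and $F\sim\chi(x_1)-\chi(x_2)$ at large separation. The equation is symmetric under the exchange of $x_1$ and $x_2$ alone, so $F$ vanishes at $x_1=x_2$. Since $\bar V\ge0$, the maximum principle gives

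$$0\le F\le\chi(x_1)-\chi(x_2)\qquad\text{for }x_1\ge x_2.$$

The loss is therefore at most $\langle\phi^4\chi'^2\rangle\langle\phi^4\rangle=I/M^2$ times the plane-wave value. The $z$ component behaves identically, and the two do not interfere because their parities differ. Combining these bounds with the factor $M$ in Eq. 6 gives Eq. 9 with $\Pi=1$.

*Blockade factor.* In the single-band model, write the relative amplitude as $x\,u(x,z)$, with integers $x\ge1$ and $z$, and with $u\to1$ at infinity. The loss comes from adjacent sites, so it is $u(1,0)^2$ times its value for noninteracting Bloch states. The threshold equation is

$$\sum_{\rm neighbors}w'(u'-u)=\frac{\bar V}{2J}\,u.$$

The weights $w'$ are $1\pm1/x$ for steps along $\pm x$, and 1 for steps along $\pm z$.

Put $n=x+|z|$. Then $\bar V/2J\ge v/n^3$, and the steps that increase $n$ have total weight at most $3+1/n$. Consider the increasing sequence

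$$u_n=\prod_{j\ge n}\left[1+\frac{v}{j^2(3j+1)}\right]^{-1}.$$

It tends to 1 and satisfies $(3+1/n)(u_{n+1}-u_n)=vu_n/n^3$, so it is a supersolution. The maximum principle gives $u(1,0)\le u_1=1/\Pi$, which establishes Eq. 10.

### Evaporation ramp

Let the trap edge be $\mu+\eta k_BT$ with $\eta=6$, and neglect the truncation of the Fermi–Dirac tail. Since $T\,dS=dE-\mu\,dN$, each escaping molecule removes at least $\eta k_B$ of entropy. With $\bar S=S/Nk_B$, the quantity $N(\eta-\bar S)$ cannot decrease. An ideal 2D trapped gas at $T/T_F=0.6$ has $\bar S\approx2.8$. The surviving fraction therefore always exceeds $1-2.8/6>1/2$.

To bound the evaporation rate at reduced temperature $\theta$, we keep only collisions in the central part of the cloud that meet three conditions:

- Both incoming energies lie within $k_BT$ of $\mu$.
- One outgoing energy lies within $k_BT$ above the edge.
- The angle between the incoming momenta lies between $\pi/3$ and $2\pi/3$.

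The other outgoing energy is then at least $\mu-(\eta+3)k_BT$, so all occupation factors are bounded below. For small $\theta$ these collisions are nearly forward. Their antisymmetrized dipolar amplitude approaches $4\pi Ck$, with $k$ of order $k_F$.

Each of the three energy windows contributes a factor $\theta$. The evaporation rate per molecule is thus at least a constant times $\Gamma_{\rm el}\theta^3$. Using $\bar S\simeq2\pi^2\theta/3$, we find $\dot\theta\le-c\,\Gamma_{\rm el}\theta^3$ with $c>0$. This gives the ramp time $O(\Gamma_{\rm el}^{-1}\theta^{-2})$.

We choose $g$ to be a small multiple of $N^{-1/4}$. The collision rate then stays below the radial trap frequency $E_F/(\hbar\sqrt{2N})$, and molecules escape without rescattering.

The argument for the reaction probability also holds for a time-dependent trap, with $\alpha$ and $\zeta$ replaced by their maxima along the reference evolution. Under the quasi-equilibrium assumption, Eq. S7 bounds these maxima. By Eq. 7, the prefactor in Eq. 4 is a polynomial in $N$, $R$ and $1/\theta$. It is overcome when $R$ is a sufficiently large multiple of $\ln(N/\theta)$. Since $\ln R\simeq2\sqrt s/3$, Eq. 11 follows.
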